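\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rd}{\mathbb R^d}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\begin{document}
\title[A short construction of a harmonic function in a cone]
{A short construction of a harmonic function for a random walk in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denisov and Wachtel on the existence of
a positive harmonic function for a random walk killed outside a cone. The walk
started at $x$ is run for a time of order $1+|x|^2$. Over this time the Brownian
harmonic function is preserved up to an error of lower degree, while a weight of
lower degree loses half of its mean. The theorem then follows by induction. The
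proof uses only textbook results, keeps the original moment assumptions, and
applies to every starlike cone.
\end{abstract}

\maketitle

\section{Introduction and the main result}
Let $X(1),X(2),\ldots$ be independent copies of a random vector $X$ in $\rd$,
$d\ge1$, with zero mean and identity covariance matrix. Put $S(0)=0$ and
$$
S(n)=X(1)+\cdots+X(n).
$$
Given an open connected subset $\Sigma$ of the unit sphere, we write
$K=\{t\sigma:t>0,\ \sigma\in\Sigma\}$ for the cone over it, and
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\quad x\in K.
$$
We look for a positive solution of $V(x)=\e[V(x+X);\tau_x>1]$, $x\in K$.

The corresponding function for Brownian motion is explicit. For $d\ge2$ we
suppose, as in \cite{DW19}, that $\Sigma$ is a proper subset of the sphere which
is regular for the Dirichlet problem. Let $\lambda_1>0$ and $m_1>0$ be the
principal Dirichlet eigenvalue and eigenfunction of $\Sigma$, and define $p>0$
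by $p(p+d-2)=\lambda_1$. Put
$$
u(x)=|x|^pm_1(x/|x|)\ \text{ for }x\in K,\qquad u(x)=0\ \text{ for }x\notin K.
$$
For $d=1$ take $K=(0,\infty)$, $u(x)=\max(x,0)$ and $p=1$. All we need to know
about $u$ is that it is continuous on $\rd$, positive and harmonic in $K$, zero
outside $K$, and homogeneous of degree $p$. In particular, $u(x)\le C|x|^p$.

The cone is called \emph{starlike} if $x_0+K\subset K$ and
${\rm dist}(x_0+K,\partial K)>0$ for some $x_0\in\Sigma$. A convex cone is
starlike, because it is open and $K+K\subset K$. For $R,\gamma>0$ let
$$
D_{R,\gamma}=\{x\in K:|x|\ge R,\ {\rm dist}(x,\partial K)\ge\gamma|x|\}.
$$
Let $K_+$ consist of those $x\in K$ for which there is $\gamma>0$ with the
following property: for each $R>0$ one can find $n$ such that
$\pr(x+S(n)\in D_{R,\gamma},\tau_x>n)>0$.

\begin{theorem}\label{thm:main}
Let $K$ be starlike. Suppose that $\e|X|^\alpha<\infty$, where $\alpha=p$ if
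$p>2$, and $\alpha$ is some number greater than $2$ if $p\le2$. Then the limit
$$
V(x):=\lim_{n\to\infty}\e[u(x+S(n));\tau_x>n]
$$
exists and is finite for every $x\in K$. It satisfies
\begin{equation}\label{eq:harmonic}
V(x)=\e[V(x+S(n));\tau_x>n],\quad x\in K,\ n\ge1,
\end{equation}
and is strictly positive on $K_+$. Moreover, for some $\beta\in(0,p)$,
\begin{equation}\label{eq:V-u}
|V(x)-u(x)|\le C(1+|x|)^\beta,\quad x\in K.
\end{equation}
\end{theorem}

This contains Theorem 1 of Denisov and Wachtel \cite{DW19}, in which $K$ is
either convex, or starlike with $\Sigma$ of class $C^2$. They first constructed
$V$ in \cite{DW15}, assuming that $u$ extends harmonically to a larger cone, and
in \cite{DW19} they gave two proofs without that assumption. Both proofs use
Varopoulos' bound $u(x)\le C|x|^{p-1}{\rm dist}(x,\partial K)$, Fuk--Nagaev
inequalities, and McConnell's estimates \cite{MC84} for the moments of $\tau_x$.
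(The second proof can avoid \cite{MC84} at the cost of two more moments.)

A later construction \cite{DW24}, extended to Markov chains by Denisov and Zhang
\cite{DZ23}, builds a supermartingale from the Green function of the cone. For
$p\le2$ it needs only $\e[|X|^2\log(1+|X|)]<\infty$, and it describes $V$ closer
to the boundary. We do not obtain these refinements. On the other hand, it
requires $u(x)$ to be comparable to $|x|^{p-1}{\rm dist}(x,\partial K)$, which
fails for convex cones such as the octant. For elliptic lattice walks with
bounded jumps, Mustapha and Sifi \cite{MS19} treat globally Lipschitz domains.

Our proof uses none of the estimates just mentioned. It rests on two facts about
the killed walk started at $x$ and run for a time $N(x)$ of order $1+|x|^2$.
Both involve a weight $F(x)=(R_0+|x|)^\beta$ with $\beta<p$.
\begin{enumerate}
\item[(i)] Up to time $N(x)$, the mean of $u$ changes by at most a constant
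times $F(x)$ (Proposition~\ref{prop:error}).
\item[(ii)] At time $N(x)$, the mean of $F$ is at most $F(x)/2$
(Proposition~\ref{prop:contraction}).
\end{enumerate}
The errors made in successive runs thus form a geometric series. Both facts hold
for all $x\in K$, so one never has to wait for the walk to move away from the
boundary. Since the length of a run is adapted to its starting point, large
deviation bounds are not needed either. All values of $p$ are treated together.

The closest earlier argument is the second proof in \cite{DW19}. From it we take
the method for (i), namely a Taylor expansion of $u$ after a shift into the cone
that is slightly below the diffusive scale. What is new here is to replace the
rest of that proof by (ii). Drift conditions with a state-dependent number of
steps go back to Malyshev and Men'shikov; see Meyn and Tweedie \cite{MT94}.
Checking such a condition through a scaling limit is familiar from the fluid
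limit method \cite{Dai95}.

\section{Preliminary estimates}
The assumptions of Theorem~\ref{thm:main} are in force from now on, so that
$\alpha>2$ and $\alpha\ge p$. Constants $C$ depend only on the cone, the law of
$X$ and the exponents involved. We write $B(z,t)$ for the open ball with centre
$z$ and radius $t$, and $W$ for a standard Brownian motion in $\rd$.

Put $e=x_0/{\rm dist}(x_0+K,\partial K)$. By scaling, $B(z+te,t)\subset K$ for
$z\in K$ and $t>0$. Since the balls are open, this extends to the closure:
\begin{equation}\label{eq:star}
B(z+te,t)\subset K,\quad z\in\overline K,\ t>0.
\end{equation}

Two standard inequalities will be used. The Marcinkiewicz--Zygmund and Doob
inequalities give
\begin{equation}\label{eq:moment}
\e\max_{j\le n}|S(j)|^\alpha\le Cn^{\alpha/2}.
\end{equation}
If $v$ is harmonic in $B(z,2h)$, then its partial derivatives of order
$j\le3$ satisfy
\begin{equation}\label{eq:interior}
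|D^jv(z+y)|\le Ch^{-j}\sup_{B(z,2h)}|v|,\quad |y|\le h;
\end{equation}
see \cite[Theorem 2.10]{GT}.

The two lemmas of this section are classical and do not involve the random walk.
We prove them for completeness. The first is the usual H\"older estimate under
an exterior cone condition.

\begin{lemma}\label{lem:holder}
There is $\kappa\in(0,1]$ such that, for all $\rho>0$,
$$
|u(z)-u(z')|\le C\rho^{p-\kappa}|z-z'|^\kappa,\quad |z|,|z'|\le\rho.
$$
\end{lemma}

\begin{proof}
For $b\notin K$ put $M_b(s)=\max_{|z-b|\le s}u(z)$. By \eqref{eq:star}, the ball
$B(b-se,s)$ does not meet $K$, so $u$ vanishes on it. If $|z-b|\le s$, this ball
lies in $B(z,cs)$, where $c=|e|+2$. The function $u$ is subharmonic on $\rd$,
being continuous, nonnegative, and harmonic where it is positive. Averaging it
over $B(z,cs)$, we find
$$
M_b(s)\le(1-c^{-d})M_b((c+1)s)\le(c+1)^{-\kappa}M_b((c+1)s)
$$
for a small $\kappa\in(0,1]$. Iterating until the radius exceeds $6$ gives
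$M_b(s)\le Cs^\kappa$ for $|b|\le2$ and $s\le6$.

By homogeneity we may take $\rho=1$. Let $b$ be a point of $\rd\setminus K$
nearest to $z$, and put $\delta=|z-b|$ and $t=|z-z'|$. Since $0\notin K$, we have
$\delta\le1$ and $|b|\le2$. If $t\ge\delta/2$, then
$|u(z)-u(z')|\le M_b(3t)\le Ct^\kappa$. If $t<\delta/2$, then
\eqref{eq:interior} in $B(z,\delta)$ gives
$|u(z)-u(z')|\le Ct\delta^{-1}M_b(2\delta)\le Ct^\kappa$.
\end{proof}

The second lemma is a weak form of the tail asymptotics in \cite{DeB87,BS97}.
The proof below is the Schur test for the killed Ornstein--Uhlenbeck semigroup,
written in terms of $W$.

\begin{lemma}\label{lem:bm}
For all $L\ge1$,
$$
\pr\big(e+W(s)\in\overline K\text{ for all }s\le L\big)\le CL^{-p/2}.
$$
\end{lemma}

\begin{proof}
Put $t=L+1$ and $G=\{W(s)\in K\text{ for all }s\in[1,t]\}$. On $G$ define
$\xi=u(W(t)/\sqrt t)/u(W(1))$. Replacing $W$ by the Brownian motion
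$s\mapsto sW(t/s)/\sqrt t$ preserves $G$ and turns $\xi$ into $1/\xi$. Hence
$$
\pr(G)\le\e\left[\frac{\xi+1/\xi}{2};G\right]=\e[\xi;G]
=t^{-p/2}\,\e\left[\frac{u(W(t))}{u(W(1))};G\right]\le t^{-p/2}.
$$
In the last step we conditioned on $W(1)=y\in K$. The process $u(y+W(s))$,
stopped on leaving $K$, is a nonnegative local martingale and therefore a
supermartingale.

By \eqref{eq:star}, the event $G$ occurs if $W(1)\in B(2e,1)$ and
$e+W(1+s)-W(1)\in\overline K$ for all $s\le L$. These two events are independent,
and the first has a positive probability which does not depend on $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
For a Borel function $g$ on $K$ with $|g(x)|\le C(1+|x|)^p$ we write
$$
Q^ng(x)=\e[g(x+S(n));\tau_x>n],\quad x\in K,\ n\ge0.
$$
These expectations are finite, and $Q^{m+n}=Q^mQ^n$ by the Markov property.

\subsection{Two estimates on the diffusive scale}

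\begin{proposition}\label{prop:error}
There is $\beta\in(0,p)$ such that
$$
|Q^nu(x)-u(x)|\le Cr^\beta
$$
whenever $r\ge1$, $x\in K$, $|x|\le r$ and $0\le n\le r^2$.
\end{proposition}

\begin{proof}
Put $a=\min(\alpha,3)>2$, fix $\theta\in(2/a,1)$, and let
$$
h=r^\theta\in[1,r],\qquad v(z)=u(z+2he).
$$
Lemma~\ref{lem:holder} shows that
\begin{equation}\label{eq:shift}
|v(z)-u(z)|\le C(h/r)^\kappa(|z|+r)^p,\quad z\in\rd.
\end{equation}

Let $z\in K$ and $\rho=|z|+r$. Then $0\le v(z+y)\le C(\rho+|y|)^p$ for all $y$,
and $v$ is harmonic in $B(z,2h)$ by \eqref{eq:star}. Consider the Taylor
polynomial
$$
T(y)=v(z)+\nabla v(z)\cdot y+\frac12\sum_{i,j}v_{z_iz_j}(z)y_iy_j.
$$
We claim that
$$
|v(z+y)-T(y)|\le
\begin{cases}
C\rho^p(|y|/h)^3,&|y|\le h,\\
C\rho^p(|y|/h)^\alpha,&|y|>h.
\end{cases}
$$
The first line follows from Taylor's formula and \eqref{eq:interior}. For the
second, \eqref{eq:interior} gives $|T(y)|\le C\rho^p(|y|/h)^2$, while $h\le\rho$
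gives $v(z+y)\le C\rho^p(|y|/h)^p$; both exponents are at most $\alpha$.

In either case the bound is at most $C\rho^ph^{-a}(1+|y|^\alpha)$. The
assumptions on the mean and covariance of $X$ give
$\e T(X)=v(z)+\frac12\Delta v(z)=v(z)$. Therefore $f(z):=\e v(z+X)-v(z)$
satisfies
\begin{equation}\label{eq:step}
|f(z)|\le Ch^{-a}(|z|+r)^p,\quad z\in K.
\end{equation}

Now let $Z(j)=x+S(j\wedge\tau_x)$. By \eqref{eq:moment},
$\e(|Z(j)|+r)^p\le Cr^p$ for $j\le r^2$. Hence \eqref{eq:step} yields
$$
|\e v(Z(n))-v(x)|=\bigg|\sum_{j=0}^{n-1}\e[f(Z(j));\tau_x>j]\bigg|
\le Cr^{p+2}h^{-a}.
$$
Since $u$ vanishes outside $K$, we have $Q^nu(x)=\e u(Z(n))$. Using
\eqref{eq:shift} at $Z(n)$ and at $x$, we get
$$
|Q^nu(x)-u(x)|\le Cr^p\big(r^2h^{-a}+(h/r)^\kappa\big)
=Cr^p\big(r^{2-a\theta}+r^{-\kappa(1-\theta)}\big).
$$
Both exponents in the last bracket are negative.
\end{proof}

\begin{proposition}\label{prop:contraction}
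For every $\beta\in(0,p)$ there are $L,R_0\ge1$ such that the functions
$$
F(x)=(R_0+|x|)^\beta,\qquad N(x)=\lfloor L(R_0+|x|)^2\rfloor
$$
satisfy
$$
Q^{N(x)}F(x)\le\tfrac12F(x),\quad x\in K.
$$
\end{proposition}

\begin{proof}
For a path $w$ in the Skorokhod space $D([0,L],\rd)$ put
$$
\Phi(w)=(1+|w(L)|)^\beta\,
\mathbf 1\{e+w(s)\in\overline K\text{ for all }s\le L\}.
$$
Choose $\eta\in(\beta/p,1)$. By H\"older's inequality and Lemma~\ref{lem:bm},
$$
\e\Phi(W)\le\Big(\e(1+|W(L)|)^{\beta/(1-\eta)}\Big)^{1-\eta}
\big(CL^{-p/2}\big)^\eta\le CL^{(\beta-\eta p)/2}.
$$
We can therefore fix $L\ge1$ with $\e\Phi(W)<1/2$.

By Donsker's theorem, the processes $W_r(s)=S(\lfloor sr^2\rfloor)/r$, $s\le L$,
converge weakly to $W$ as $r\to\infty$. The functional $\Phi$ is upper
semicontinuous, as the product of a positive continuous functional and the
indicator of a closed set. The variables $\Phi(W_r)$, $r\ge1$, are uniformly
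integrable by \eqref{eq:moment}, because $\beta<\alpha$. The portmanteau theorem
thus gives $\limsup_{r\to\infty}\e\Phi(W_r)\le\e\Phi(W)$. Fix $R_0\ge1$ such that
$\e\Phi(W_r)\le1/2$ for all $r\ge R_0$.

Given $x\in K$, take $r=R_0+|x|$ and $N=N(x)=\lfloor Lr^2\rfloor$. If
$x+S(j)\in K$, then $re+S(j)\in K$ by \eqref{eq:star}, since $|x|<r$. So on
$\{\tau_x>N\}$ we have $e+W_r(s)\in K$ for all $s\le L$. In addition,
$$
F(x+S(N))\le(r+|S(N)|)^\beta=F(x)(1+|W_r(L)|)^\beta.
$$
It follows that $Q^NF(x)\le F(x)\,\e\Phi(W_r)\le F(x)/2$.
\end{proof}

\subsection{Construction of $V$}
Take $\beta$ from Proposition~\ref{prop:error}, and then $F$ and $N$ from
Proposition~\ref{prop:contraction}. Proposition~\ref{prop:error} with
$r=\sqrt L(R_0+|x|)$ provides a constant $A$ such that
\begin{equation}\label{eq:short}
|Q^nu(x)-u(x)|\le AF(x),\quad x\in K,\ 0\le n\le N(x).
\end{equation}
We show by induction on $n$ that
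\begin{equation}\label{eq:long}
|Q^nu(x)-u(x)|\le2AF(x),\quad x\in K,\ n\ge0.
\end{equation}
This is trivial for $n=0$. Suppose that it holds on all of $K$ for every index
smaller than $n$. Fix $x$ and write $N=N(x)\ge1$. If $n\le N$, then
\eqref{eq:short} applies. If $n>N$, then
\begin{align*}
|Q^nu(x)-u(x)|&\le|Q^Nu(x)-u(x)|+Q^N|Q^{n-N}u-u|(x)\\
&\le AF(x)+2A\,Q^NF(x)\le2AF(x).
\end{align*}
This proves \eqref{eq:long}.

To see that $Q^nu$ converges, put
$$
\omega(x)=\limsup_{n\to\infty}Q^nu(x)-\liminf_{n\to\infty}Q^nu(x),
\qquad c=\sup_{x\in K}\frac{\omega(x)}{F(x)}.
$$
By \eqref{eq:long}, $c\le4A$ and $0\le Q^nu\le u+2AF$. The latter bound lets us
apply Fatou's lemma to both the upper and the lower limit in
$Q^{N+n}u(x)=Q^N(Q^nu)(x)$, where again $N=N(x)$. We obtain
$$
\omega(x)\le Q^N\omega(x)\le c\,Q^NF(x)\le\frac c2F(x),\quad x\in K.
$$
Thus $c\le c/2$, that is, $c=0$. So $V=\lim_nQ^nu$ exists and is finite, and
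\eqref{eq:V-u} follows from \eqref{eq:long}. Letting $m\to\infty$ in
$Q^{n+m}u=Q^n(Q^mu)$ gives \eqref{eq:harmonic}, by dominated convergence.

It remains to prove positivity. Let $x\in K_+$, and let $\gamma$ be as in the
definition of $K_+$. The set
$\{\sigma\in\Sigma:{\rm dist}(\sigma,\partial K)\ge\gamma\}$ is compact, so there
is $c_\gamma>0$ such that $u(y)\ge c_\gamma|y|^p$ on every $D_{R,\gamma}$. Since
$\beta<p$, the bound \eqref{eq:V-u} shows that $V\ge1$ on $D_{R,\gamma}$ for a
sufficiently large $R$. Also $V\ge0$ on $K$. For a suitable $n$,
\eqref{eq:harmonic} now gives
$$
V(x)\ge\pr(x+S(n)\in D_{R,\gamma},\tau_x>n)>0.
$$
Theorem~\ref{thm:main} is proved.\qed

\end{document}
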